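\documentstyle[aps]{revtex}
\begin{document}
\draft
\title{Thermal Disorder, Mean Free Path, and a Lower Bound on the
Resistivity of SrRuO$_3$ and Related Metals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The resistivity of SrRuO$_3$ keeps rising after the mean free path has shrunk
to a few lattice constants. Within single-site (dynamical mean-field) theory,
thermal vibration of the site energies is proved to force a resistivity at
least linear in $T$, at every temperature and coupling strength. The proof
allows any filling, spin-orbit coupling, magnetic order or disorder, polaron
formation, and any local Coulomb self-energy which is independent of the
vibration. For t$_{2g}$ bands with hopping $t$, lattice constant $a$, and
thermal level variance $W^2\propto T$, the result is
$\rho\ge(\hbar a/e^2)W^2/4t^2$. The constant is the best possible. At the
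filling of SrRuO$_3$ this is 39\% of the extrapolated Boltzmann phonon
resistivity. When the hopping also vibrates, the parallel-resistor formula
appears as an inequality. The magnitude of the measured resistivity is not
accounted for.
\end{abstract}

\section{Introduction}

SrRuO$_3$ is a standard example of a metal whose resistivity $\rho$ fails to
saturate. Allen {\sl et al.} \cite{Allen} deduced a mean free path
$\ell\approx10$\AA\ at 300K, yet found $\rho(T)$ close to linear up to 1000K.
They left this unexplained, and pointed out that the Boltzmann theory used to
obtain $\ell$ is unreliable at such lengths. The behavior has since been
confirmed \cite{Klein,Cao}.

The problem has been approached in three ways.
(1) Particular models have been solved numerically. The closest to the
present work is that of Millis, Hu, and Das Sarma \cite{Millis}, who found no
saturation in the dynamical mean-field theory of one band coupled to classical
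phonons. There are also Monte Carlo results \cite{Calandra,Murthy}, and
correlated-electron calculations for the ruthenates \cite{Deng,Abramovitch}.
(2) Models with infinitely many flavors have been solved. Werman and Berg
\cite{WB} found linear resistivity in both the weak and strong scattering
limits when phonons modulate the site energies. Modulation of the hopping
gives saturation instead \cite{WKB}. Linear laws on both sides of the
crossover were recently found for critical bosons \cite{Kleger}.
(3) The $f$-sum rule gives an approximate {\sl upper} limit on $\rho$
\cite{Calandra,Gunnarsson}.

To exclude saturation one needs a {\sl lower} limit on $\rho$, valid through
the crossover and for a realistic number of orbitals. We know of no earlier
result of this kind. Here we derive one from the full single-site equations,
with no expansion in the coupling, the number of flavors, or $a/\ell$. The
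main results are eqs.~(\ref{general}) and (\ref{t2g}). Both follow from a
bound on the Green function, eq.~(\ref{main}).

\section{Thermal Disorder}

Each site $j$ has $N$ spin-orbitals, with $N=6$ for the Ru t$_{2g}$ shell.
The band Hamiltonian $H$ is any periodic Hermitian hopping matrix of finite
range. It may contain crystal fields, spin-orbit coupling, and exchange
splitting, and its cell may hold many sites. For matrices,
${\rm Im}X=(X-X^\dagger)/2i$, and $X\ge Y$ means that $X-Y$ is positive
semidefinite. The energy is $z=\omega+i\eta$ with $\eta>0$. The bounds will
not depend on $\eta$, which is sent to zero last.

An electron on site $j$ feels the additional potential
\begin{equation}
\phi_j+M_j(\alpha_j,z),\qquad {\rm Im}M_j\le0 .
\end{equation}
The number $\phi_j$ is a shift of all $N$ levels by a classical vibration.
Its elastic energy is $\phi_j^2/2E_s$, which defines the site coupling energy
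$E_s$ and the thermal variance
\begin{equation}
W^2=E_s k_{\rm B}T .
\end{equation}
The label $\alpha_j$ stands for all other local variables, such as the
direction of the Ru moment, Jahn-Teller distortions, or defects. Their
distribution is arbitrary and may depend on $T$. The $N\times N$ matrix $M_j$
contains the corresponding fields and any causal local Coulomb self-energy.
We assume that $M_j$ does not depend on $\phi_j$.

At given $\alpha$, the shift has the probability distribution
\begin{equation}
P_\alpha(\phi)\propto e^{-\phi^2/2W^2}Z_\alpha(\phi).
\label{prob}
\end{equation}
Two choices are in use, and both are covered. The choice $Z=1$ prescribes a
harmonic distribution, as in alloy treatments of thermal disorder
\cite{Chen,Ebert}. The choice of ref.~\cite{Millis} lets the lattice respond
to the electrons, and can produce double wells and polarons. In that case
$Z_\alpha={\rm Tr}\exp[-({\cal H}_\alpha+\phi\hat n)/k_{\rm B}T]$, where
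${\cal H}_\alpha$ describes the site and its self-consistent bath, and
$\hat n$ counts the electrons on the site.

The single-site, or coherent potential, equations \cite{Velicky,Georges} are
\begin{eqnarray}
G&=&(z-H-\Sigma)^{-1},\qquad \zeta_j=G_{jj}^{-1}+\Sigma_j,\qquad
G_{jj}=\langle g_j\rangle,\nonumber\\
g_j(\alpha)&=&\int d\phi\,P_\alpha(\phi)\,[\zeta_j-M_j(\alpha)-\phi]^{-1}.
\label{cpa}
\end{eqnarray}
Here $\Sigma$ is site-diagonal with blocks $\Sigma_j$, the $G_{ij}$ are
$N\times N$ blocks, and the brackets average over the $\alpha$'s, which are
independent on different sites. We consider any periodic solution with
$\Gamma_j=-{\rm Im}\Sigma_j\ge0$. Uniqueness is not needed.

Only one property of eq.~(\ref{prob}) will be used. For ${\rm Im}\,w>0$,
\begin{equation}
F(w)=\int\frac{P_\alpha(\phi)\,d\phi}{w-\phi}
\quad\mbox{obeys}\quad
|F(w)|\le K,\qquad K^2=\frac{\pi}{2W^2}.
\label{K}
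\end{equation}
To see this, recall that $|{\rm Tr}\,e^{X+iY}|\le{\rm Tr}\,e^X$ for Hermitian
$X$ and $Y$. Indeed, in an orthonormal basis which makes $X+iY$ triangular,
the left side is at most $\sum_m e^{X_{mm}}$, and convexity bounds this by
${\rm Tr}\,e^X$. Hence $|Z(\phi+i\phi')|\le Z(\phi)$. Completing the square
and shifting the contour gives
\[
\int d\phi\,e^{-\phi^2/2W^2-i\phi\tau}Z(\phi)
=e^{-W^2\tau^2/2}\int d\phi\,e^{-\phi^2/2W^2}Z(\phi-iW^2\tau).
\]
The Fourier transform of $P_\alpha$ therefore satisfies
$|\tilde P(\tau)|\le e^{-W^2\tau^2/2}$. This holds for every finite bath, and
so also in the limit of an infinite one. Since
$F(w)=-i\int_0^\infty d\tau\,e^{iw\tau}\tilde P(\tau)$, eq.~(\ref{K})
follows. The same $K$ thus serves however strongly the electrons distort the
lattice.

\section{Green Function}

Equation (\ref{K}) limits the local density of states, as in Wegner's
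estimate \cite{Wegner}. Conductivity involves $G_{ij}$ at all distances. We
show that the same constant controls the whole sum over distances. For any
periodic set of $N\times N$ matrices $u_j\ge0$,
\begin{equation}
\sum_{j\in{\rm cell}}\sum_i{\rm Tr}\,(u_jG_{ij}^\dagger u_iG_{ij})
\le K^2\sum_{j\in{\rm cell}}{\rm Tr}\,u_j^2 .
\label{main}
\end{equation}

We begin with the lattice. Let $B=-{\rm Im}G$ and $b_j={\rm Im}\zeta_j$. Any
invertible matrix satisfies
\begin{equation}
-{\rm Im}X=X^\dagger({\rm Im}X^{-1})X=X({\rm Im}X^{-1})X^\dagger .
\label{ward}
\end{equation}
For $X=G$ this gives $B_{jj}=\sum_iG_{ij}^\dagger(\Gamma_i+\eta)G_{ij}$,
which is positive definite, so $G_{jj}$ is invertible. For $X=G_{jj}$ it gives
$B_{jj}=G_{jj}^\dagger(b_j+\Gamma_j)G_{jj}$. Comparing the two, we have
$b_j\ge\eta$ and
\begin{equation}
G_{jj}^\dagger b_jG_{jj}\ge\sum_{i\ne j}G_{ij}^\dagger\Gamma_iG_{ij}.
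\label{lattice}
\end{equation}

Next consider one site at fixed $\alpha$. The function $h=1/F+F/K^2$ is
analytic in the upper half plane, where ${\rm Im}F<0$. By eq.~(\ref{K}),
\[
{\rm Im}\,h=(-{\rm Im}F)\,(|F|^{-2}-K^{-2})\ge0 .
\]
Also $h(w)/w\to1$ as $w\to i\infty$. The Nevanlinna representation of such a
function is
\[
h(w)=w+c+\int d\nu(\epsilon)
\left[\frac{1+\epsilon^2}{\epsilon-w}-\epsilon\right],
\]
with $c$ real and $\nu$ a finite positive measure. Substitute for $w$ the
matrix $\xi=\zeta_j-M_j(\alpha)$, which has ${\rm Im}\,\xi\ge b_j>0$. The
integrand then has positive imaginary part, so
${\rm Im}\,h(\xi)\ge{\rm Im}\,\xi$. But $F(\xi)=g_j$. Writing
$A_j(\alpha)=-{\rm Im}\,g_j(\alpha)$, which is positive definite, we obtain
\begin{equation}
{\rm Im}\,g_j^{-1}\ \ge\ {\rm Im}\,\xi+A_j/K^2\ \ge\ b_j+A_j/K^2 .
\label{born}
\end{equation}
In the self-consistent Born approximation, used in ref.~\cite{WB}, the
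vibration adds a damping $W^2A_j$. Equation (\ref{born}) says that the exact
single-site damping is never less than $2/\pi$ times this expression.

It remains to include the other fields, which need not commute with each
other or with $\zeta_j$. Equations (\ref{ward}) and (\ref{born}) give
\begin{equation}
A_j\ge g_j^\dagger b_jg_j+g_j^\dagger A_jg_j/K^2 .
\label{site}
\end{equation}
Define $L_j=g_jG_{jj}^{-1}$ and $R_j=G_{jj}^{-1}g_j$, both of which average
to 1. Average eq.~(\ref{site}), using
$\langle A_j\rangle=G_{jj}^\dagger(b_j+\Gamma_j)G_{jj}$ and
$\langle g_j^\dagger b_jg_j\rangle\ge G_{jj}^\dagger b_jG_{jj}$. The result is
\begin{equation}
\Gamma_j\ge\langle L_j^\dagger A_jL_j\rangle/K^2 .
\label{gamma}
\end{equation}
Now introduce the propagator with the local variables held fixed at its two
ends,
\[
D_{jj}=g_j,\qquad D_{ij}=L_iG_{ij}R_j\quad(i\ne j).
\]
Its average is $G_{ij}$. In eq.~(\ref{site}) write
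$g_j^\dagger b_jg_j=R_j^\dagger(G_{jj}^\dagger b_jG_{jj})R_j$, and insert
eqs.~(\ref{lattice}) and (\ref{gamma}). This gives the first of the
inequalities
\begin{equation}
\sum_i\langle D_{ij}^\dagger A_iD_{ij}\rangle_j\le K^2A_j,\qquad
\sum_i\langle D_{ji}A_iD_{ji}^\dagger\rangle_j\le K^2A_j ,
\label{pair}
\end{equation}
where $\langle\ \rangle_j$ is the average at fixed $\alpha_j$. The second
follows in the same way from the other ordering in eq.~(\ref{ward}). In that
ordering, eq.~(\ref{lattice}) becomes
$G_{jj}b_jG_{jj}^\dagger\ge\sum_{i\ne j}G_{ji}\Gamma_iG_{ji}^\dagger$,
eq.~(\ref{gamma}) becomes
$\Gamma_j\ge\langle R_jA_jR_j^\dagger\rangle/K^2$, and one writes
$g_j=L_jG_{jj}$.

The last step is a Perron-Frobenius argument, borrowed from the theory of the
matrix Dyson equation \cite{Ajanki}. Consider periodic families of Hermitian
matrices $X_j(\alpha_j)$, with scalar product
$(X,Y)=\sum_{j\in{\rm cell}}\langle{\rm Tr}X_jY_j\rangle$, and the map
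\[
({\cal S}X)_j=\frac12\sum_i
\langle D_{ij}^\dagger X_iD_{ij}+D_{ji}X_iD_{ji}^\dagger\rangle_j .
\]
This map is symmetric and preserves positivity. It is bounded because
$\|g_j\|$ and $\|G\|$ are at most $1/\eta$. By eq.~(\ref{pair}),
${\cal S}A\le K^2A$. Suppose that $(X,X)=1$ and $0\le X\le CA$ for some
constant $C$. Then $0\le{\cal S}^{n}X\le CK^{2n}A$, and convexity applied to
the spectral resolution of ${\cal S}$ gives
\[
(X,{\cal S}X)^{2n}\le(X,{\cal S}^{2n}X)\le CK^{4n}(X,A).
\]
Taking the $2n$-th root and letting $n\to\infty$ shows that
$(X,{\cal S}X)\le K^2(X,X)$.

Apply this to the family equal to $u_j$ where $A_j(\alpha)\ge\delta$ and zero
elsewhere, and let $\delta\to0$. We find $(u,{\cal S}u)\le K^2(u,u)$. The
left side is the sum of the mean squared moduli of the matrix elements of
$u_i^{1/2}D_{ij}u_j^{1/2}$. It cannot increase when $D_{ij}$ is replaced by
its mean $G_{ij}$. This proves eq.~(\ref{main}).

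\section{Resistivity}

Suppose that each site is a center of inversion for $H+\Sigma$, and that its
orbitals have a common parity. This is true of the Ru d states in both cubic
and orthorhombic SrRuO$_3$. The velocity $v=v_x$ is odd, so the site-diagonal
blocks of $GvG$ and $GvG^\dagger$ vanish. The single-site vertex corrections
vanish with them \cite{Velicky,Georges}. The Kubo formula is then
\begin{equation}
\frac1\rho\equiv\sigma_{xx}=\frac{e^2\hbar}{\pi\Omega_{\rm cell}}
\int d\omega\left(-\frac{\partial f}{\partial\omega}\right)
{\rm Tr}_c\,(vBvB),
\label{kubo}
\end{equation}
where $f$ is the Fermi function and ${\rm Tr}_c$ is the trace per cell.

Let $v_{\max}$ be the norm of $v$, including interband elements. Then
${\rm Tr}_c(vBvB)\le v_{\max}^2{\rm Tr}_cB^2\le
v_{\max}^2{\rm Tr}_cG^\dagger G$. Equation (\ref{main}) with $u=1$ bounds
this at every energy, and $-\partial f/\partial\omega$ has unit area.
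Therefore
\begin{equation}
\rho(T)\ \ge\ \frac{2\Omega\,E_sk_{\rm B}T}{Ne^2\hbar\,v_{\max}^2},
\label{general}
\end{equation}
where $\Omega$ is the volume per site. The filling and the matrices $M_j$ do
not appear. For fixed hopping and $E_s>0$, the resistivity cannot saturate.

For a cubic perovskite the constant can be improved. Nearest-neighbor hopping
along $x$ connects only the $xy$ and $xz$ orbitals, so that
\begin{equation}
H_k=H_\perp(k_y,k_z)-2t\,\Pi\cos\kappa,\qquad\kappa=k_xa .
\label{bands}
\end{equation}
Here $\Pi$ projects on these four spin-orbitals. The matrix $H_\perp$ is even
in $k$ but otherwise arbitrary, and $\Sigma_j$ is the same on all sites. On
the range of $\Pi$ we have $\Pi G_k\Pi=r(\kappa)=(S+2t\cos\kappa)^{-1}$, where
$S$ is independent of $\kappa$ and ${\rm Im}S>0$. The velocity is
$(2ta/\hbar)\Pi\sin\kappa$.

First let $S$ be a number, and write $S=-t(q+1/q)$ with $q=|q|e^{i\theta}$
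and $|q|<1$. The Fourier coefficients of $r$ are
$r_n=-q^{|n|+1}/[t(1-q^2)]$, so that $r_{n+1}-r_{n-1}=q^n/t$ for $n\ge1$.
With a bar for the average over $\kappa$, Parseval's formula gives
\begin{eqnarray*}
\overline{|r|^2}&=&\frac{1+|q|^2}{1-|q|^2}\,\frac{|q|^2}{t^2|1-q^2|^2},\\
\overline{\sin^2\!\kappa\,({\rm Im}\,r)^2}&=&
\frac1{2t^2}\sum_{n\ge1}({\rm Im}\,q^n)^2
=\frac{1+|q|^2}{1-|q|^2}\,\frac{({\rm Im}\,q)^2}{2t^2|1-q^2|^2}.
\end{eqnarray*}
Thus
\begin{equation}
\overline{\sin^2\!\kappa\,({\rm Im}\,r)^2}
=\frac12\sin^2\!\theta\;\overline{|r|^2}\ \le\ \frac12\,\overline{|r|^2}.
\label{half}
\end{equation}

If $S$ is a matrix, make it triangular by a unitary transformation. Then
$r=r_d+r_o$, with $r_d$ diagonal and $r_o$ strictly triangular, and
\[
{\rm Tr}({\rm Im}\,r)^2={\rm Tr}({\rm Im}\,r_d)^2
+\frac12{\rm Tr}\,r_o^\dagger r_o,\qquad
{\rm Tr}\,r^\dagger r={\rm Tr}\,r_d^\dagger r_d+{\rm Tr}\,r_o^\dagger r_o .
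\]
Use eq.~(\ref{half}) for each element of $r_d$, and $\sin^2\kappa\le1$ for
$r_o$. This gives $\overline{\sin^2\!\kappa\,{\rm Tr}({\rm Im}\,r)^2}\le
\frac12\overline{{\rm Tr}\,r^\dagger r}$. By eq.~(\ref{main}) with $u=\Pi$,
the zone average of ${\rm Tr}\,r^\dagger r$ is at most $4K^2$. Equation
(\ref{kubo}) now yields
\begin{equation}
\rho(T)\ \ge\ \rho_{\min}(T)=\frac{\hbar a}{e^2}\,
\frac{E_sk_{\rm B}T}{4t^2}.
\label{t2g}
\end{equation}

The role of the mean free path is clearest in the cubic paramagnet, with three
independent square-lattice bands and a scalar $\Sigma$. The zone average of
$|G_k|^2$ is then $B_{jj}/(\Gamma+\eta)$, and eq.~(\ref{half}) gives the
equality
\begin{equation}
\sigma=\frac{e^2}{\hbar a}\,\frac{8t^2}{\pi}\int d\omega
\left(-\frac{\partial f}{\partial\omega}\right)
\frac{s(\omega)}{W_{\rm eff}^2(\omega)},\qquad
W_{\rm eff}^2=\frac{\Gamma+\eta}{B_{jj}} .
\label{exact}
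\end{equation}
Here $s\le1$ is the average of $\sin^2\theta$ over transverse momenta, with
weight $\overline{|r|^2}$. The Boltzmann result for phonon scattering has the
same form, with $W_{\rm eff}=W$ and with $s$ equal to the Fermi surface
average $s_F$ of $\sin^2k_xa$. The mean free path along $x$ is defined by
$|q|^2=e^{-a/\ell_x}$, and $|q|$ has cancelled from eq.~(\ref{half}). The
Boltzmann form therefore survives when $\ell$ passes through $a$. Only the
factors $s$ and $W_{\rm eff}$ can change.

The change in $W_{\rm eff}$ is tightly restricted. Let $M$ consist of
Hermitian random fields and a scalar Coulomb self-energy $\Sigma_C$, with
$\gamma=-{\rm Im}\Sigma_C$. Then $G_{jj}={\rm Tr}\langle g\rangle/N$ is an
average of shifted functions $F$, evaluated at $\zeta-\Sigma_C$. This average
also obeys eq.~(\ref{K}), so eq.~(\ref{born}) applies to $G_{jj}$ itself and
gives
\begin{equation}
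W_{\rm eff}^2\ \ge\ \frac{\gamma}{B_{jj}}+\frac2\pi W^2 .
\label{matt}
\end{equation}
This is Matthiessen's rule as an inequality. Strong Coulomb damping cannot
make the phonon term ineffective. The derivation holds for any band density of
states, and so covers the equations solved numerically in
ref.~\cite{Millis}. If $M=0$ and $Z=1$, then $\Sigma\simeq W^2/z$ at large
$z$, which gives the familiar sum rule $\int\Gamma\,d\omega=\pi W^2$. In that
case $W_{\rm eff}^2$ is nowhere less than $2W^2/\pi$, and its average over
the density of states is exactly $W^2$.

The Boltzmann phonon resistivity is
$\rho_{\rm B}=(\hbar a/e^2)\pi W^2/8t^2s_F$, so that
$\rho_{\min}=(2s_F/\pi)\rho_{\rm B}$. For the square lattice,
$s_F=2[{\bf E}/{\bf K}-(\mu/4t)^2]$, where ${\bf E}$ and ${\bf K}$ are the
complete elliptic integrals of parameter $1-(\mu/4t)^2$. Four electrons per
Ru atom correspond to $\mu\approx0.83t$ and $s_F\approx0.62$. Hence
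$\rho\ge0.39\rho_{\rm B}$, however far the Boltzmann line is extrapolated.

The constant in eq.~(\ref{t2g}) cannot be raised for this class of models.
Take the three independent bands with $M=0$, $Z=1$, and $t\ll W$. The band
energies have zero mean and magnitude at most $4t$, so eq.~(\ref{main})
requires $|z-\Sigma|\ge1/K-4t$. Expanding $G_k$ in the band energy then gives
$G_k=G_{jj}+O(tK^2)$ and $\zeta=z+O(t^2K)$, uniformly in $z$. Thus
$B_k\to\pi P(\omega)$, with $P$ the Gaussian. If also $k_{\rm B}T\ll W$,
eq.~(\ref{kubo}) gives
\begin{equation}
\rho/\rho_{\min}\to e^{\mu^2/W^2}.
\end{equation}
The ratio is 1 at half filling. At two-thirds filling $\mu=0.431W$, and the
ratio is 1.20. Table I collects these values.

\section{Bond Vibrations}

Vibrations also modulate the hopping. This is the mechanism of saturation
found in refs.~\cite{Calandra,WKB}, and eq.~(\ref{main}) limits its effect.
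Let the nearest-neighbor amplitudes $t_{ij}$ take arbitrary real, frozen
values in a cell of any size. They are kept exactly in $H$, and
eq.~(\ref{cpa}) is solved with a different $\Sigma_j$ on each site. In this
section we take $H$ and $M$ to be real and diagonal in orbital and spin, so
each spin-orbital conducts separately.

Inversion symmetry is now lost, and vertex corrections must be kept. The
velocity is antisymmetric and $G$ is symmetric. Hence $(GvG)_{jj}=0$, and the
term with two retarded propagators needs no correction. Transposition also
shows that the real numbers $J_j=(GvG^\dagger)_{jj}$ equal
$-(G^\dagger vG)_{jj}$. In the retarded-advanced term, the single-site ladder
\cite{Velicky} replaces $GvG^\dagger$ by $G(v+\chi)G^\dagger$, where $\chi$
is site-diagonal and solves
\[
\sum_iQ_{ji}\chi_i=J_j,\qquad
Q_{ji}=\delta_{ji}B_{jj}/\Gamma_j-|G_{ji}|^2 .
\]
The trace in eq.~(\ref{kubo}) is thereby changed by
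$\frac12\sum_j\chi_j(G^\dagger vG)_{jj}=-\frac12\chi\cdot Q\chi$, with sums
taken per cell. Equation (\ref{gamma}) gives $\Gamma_j>0$, and
eq.~(\ref{ward}) gives $(Q\Gamma)_j=\eta\sum_i|G_{ji}|^2>0$. Therefore
\[
\chi\cdot Q\chi=\sum_j\frac{(Q\Gamma)_j}{\Gamma_j}\chi_j^2
+\frac12\sum_{ij}|G_{ij}|^2\Gamma_i\Gamma_j
\left(\frac{\chi_i}{\Gamma_i}-\frac{\chi_j}{\Gamma_j}\right)^2\ge0 .
\]
The vertex correction can only lower the conductivity, so eq.~(\ref{kubo}) is
an upper bound.

Choose $u_j=(a/\hbar)(|t_{j,j+\hat x}|+|t_{j,j-\hat x}|)$. The matrices
$u\pm v$ are diagonally dominant, hence positive, and so
${\rm Tr}_c[(u-v)B(u+v)B]\ge0$. The cross terms cancel, leaving
\[
{\rm Tr}_c(vBvB)\le{\rm Tr}_c(uBuB)\le{\rm Tr}_c(uG^\dagger uG)
\le K^2\sum_{j\in{\rm cell}}u_j^2 .
\]
The mean of $u_j^2$ is at most $4(a/\hbar)^2$ times the mean square hopping
along $x$. For harmonic bonds the latter is $t^2+E_bk_{\rm B}T$, which defines
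the bond coupling energy $E_b$. Adding the four spin-orbitals which conduct
along $x$, we obtain
\begin{equation}
\frac1{\rho(T)}\ \le\ \frac{8e^2}{\hbar a}
\left[\frac{t^2}{E_sk_{\rm B}T}+\frac{E_b}{E_s}\right].
\label{parallel}
\end{equation}
This has the form of the empirical parallel-resistor formula
\cite{Wiesmann}, which ref.~\cite{WKB} interpreted in the limit of infinitely
many flavors. Here it is an inequality, valid at finite $N$ and all $T$. It
permits a high temperature plateau, but only at or above
$(\hbar a/8e^2)E_s/E_b$. That level depends on the ratio of two couplings,
and is arbitrarily high when the site coupling dominates.

\section{Application to SrRuO$_3$}

With $a=3.93$\AA, the unit $\hbar a/e^2$ is 161$\mu\Omega$cm. In the bands
of ref.~\cite{Allen} the occupied part of the Ru d complex is about 2eV wide,
which corresponds to $t\approx0.4$eV. The coupling constant is
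$\lambda=N_1E_s$, where $N_1$ is the density of states per spin-orbital. The
model bands give $N_1=0.38$/eV, and the paramagnetic bands of
ref.~\cite{Allen} give 1.0/eV. With the tentative value $\lambda=0.5$ of that
paper, $\rho_{\min}$(1000K) is 29 or 11$\mu\Omega$cm respectively.

The measured resistivity is already 150 to 200$\mu\Omega$cm at 300K. The
bound therefore does not give the magnitude, which must come largely from the
spin and Coulomb scattering contained in $M$ \cite{Deng}. Nor does it require
$d\rho/dT>0$ at each temperature, which is false in the polaronic regime
\cite{Millis}. What it shows is that, in single-site theory, a mean free path
of order $a$ places no ceiling on $\rho$, whichever local mechanism made the
path short.

Two assumptions remain. The first is the single-site approximation, which
omits localization and correlations between vibrations on different sites.
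The second is that $M$ is independent of $\phi$. Screening of $\phi$ by a
constant factor can be absorbed in $E_s$, but we have no proof for a general
dependence of the Coulomb self-energy on $\phi$.

The second assumption can be dropped to leading order in the hopping. There
$G_k$ is the Green function of an isolated ion, with its full multiplet
interaction. In each ionic eigenstate $|m\rangle$ the electron number is
fixed, so the thermal distribution of $\phi$ is a shifted Gaussian of variance
$W^2$. The propagator in that state is $e^{-i\phi\tau}$ times the
$\phi$-independent matrix $\langle m|\{d(\tau),d^\dagger\}|m\rangle$, whose
norm is at most 1 by the Schwarz inequality. Averaging over $\phi$ and
integrating over $\tau$ gives $\|G\|\le K$. Since
$\overline{\sin^2\kappa}=1/2$, the term of order $t^2$ in eq.~(\ref{kubo})
obeys eq.~(\ref{t2g}), with the same constant, for any Hubbard and Hund
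couplings.

\begin{table}
\begin{tabular}{lcc}
Regime & Electrons per site & $\rho/\rho_{\min}$\\ \hline
Any $T$, coupling, and $M$ & any & $\ge1$\\
Boltzmann limit & 4 & 2.5\\
$t\ll W$ and $k_{\rm B}T\ll W$ & 4 & 1.20\\
$t\ll W$ and $k_{\rm B}T\ll W$ & 3 & 1\\
\end{tabular}
\caption{Resistivity of the t$_{2g}$ model relative to the lower bound. The
last three rows are for independent bands with $M=0$ and $Z=1$.}
\end{table}

\end{document}
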